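# Expansive plane continua have at least four complementary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato asked whether a plane continuum with one, two or three complementary domains can admit an expansive homeomorphism. We prove that it cannot. In particular, no nondegenerate nonseparating plane continuum admits one. The Plykin attractor shows that the bound four is sharp. We also prove that every nondegenerate continuum in a closed surface that admits an expansive homeomorphism contains a nondegenerate indecomposable continuum. The continuum may have interior, and the homeomorphism need not extend to a neighbourhood of it.

## 1. Introduction

A homeomorphism $h$ of a compact metric space $X$ is *expansive*, with constant $c>0$, if $\sup_{n\in\mathbb Z}d(h^nx,h^ny)>c$ whenever $x\ne y$. The Plykin attractor [P] is a plane continuum with four complementary domains that admits an expansive homeomorphism. Kato [K5] stated the following problem.

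> For each $1\le n\le 3$, is there a nondegenerate plane continuum that admits an expansive homeomorphism and has exactly $n$ complementary domains?

**Previous results.** Kato excluded locally connected plane continua [K1], Suslinian continua [K2], chainable continua [K4] and decomposable circle-like continua [K5]. The strongest results known to me are Mouron's. He excluded tree-like continua [M1], which settles $n=1$ for *one-dimensional* continua, and he settled $n=2$ for *one-dimensional* continua [M4].

This left $n=3$ open even in dimension one, and it left all three cases open for continua with interior. Interior is not itself an obstruction, since Mouron constructed a two-dimensional plane continuum with an expansive homeomorphism [M3]. Passing to the boundary does not solve the problem either, because that can create infinitely many complementary domains. The classification of expansive attractors [RR, BM] assumes a homeomorphism of the ambient surface for which the set is an attractor.

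Kato also asked whether every one-dimensional continuum with an expansive homeomorphism contains a nondegenerate indecomposable continuum; see [K6, Problem 1.1]. This is known when the continuum is approximated by graphs with boundedly many cycles [M2].

**New results.** The first theorem solves the problem in full.

**Theorem A.** *Let $X\subset\mathbb R^2$ be a compact set of positive dimension with an expansive homeomorphism $h$. Then $\mathbb R^2\setminus X$ has at least four components. If it has finitely many, then $X$ contains a continuum, invariant under a power of $h$, that is the common boundary of at least four disjoint domains.*

From now on $\Sigma$ is a closed connected surface with a Riemannian metric. Boundaries and interiors are taken in $\Sigma$. Put $b(Y)=\dim\check H^1(Y;\mathbb Z/2)$.

**Theorem B.** *Let $X\subsetneq\Sigma$ be a compact set of positive dimension with an expansive homeomorphism. Then $b(X)\ge2$, and $\partial X$ contains a nondegenerate indecomposable continuum.*

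The derived-from-Anosov attractor lies in a one-holed torus and has $b=2$. So the bound is sharp in every orientable surface of positive genus. The second assertion answers Kato's indecomposability question for continua in surfaces, with no finiteness assumption.

Both theorems rest on the following reduction.

**Theorem C.** *Let $X\subsetneq\Sigma$ be a compact set of positive dimension with an expansive homeomorphism $h$. There is a compact set $Z=h(Z)\subset X$ such that:*

1. *$Z$ is nowhere dense in $\Sigma$ and has positive dimension;*
2. *every component of $\Sigma\setminus Z$ meets $\Sigma\setminus X$;*
3. *after possibly replacing $h$ by $h^{-1}$, there is $\delta>0$ such that $\operatorname{diam}h^{-n}A\to0$ as $n\to\infty$, uniformly over all continua $A\subset Z$ of diameter at most $\delta$.*

**Method.** The idea behind Theorem C comes from the work of Luo, Thuswaldner, Yao and Zhang on atoms of compacta in surfaces [LTYZ], which extends [LLY]. They combine two facts. First, failure of the Peano property is witnessed by infinitely many disjoint components crossing one planar region; this is their Schönflies relation. Second, the Euler characteristic limits how many disjoint, topologically complicated continua a surface can hold; this is their Counting Lemma.

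We apply this scheme to a minimal invariant set. If the set has both stable and unstable continua, the dynamics puts a triod into each crossing component. A counting lemma then forces local connectedness, which is impossible. We prove the versions of both facts that we need. Section 5 then treats nowhere dense sets by extending Mouron's argument for trees [M1] to covering spaces.

We use standard continuum theory [N]: compactness of the space of subcontinua, boundary bumping, and order arcs (continuous increasing families of subcontinua from a point to a given continuum). A compact metric space has positive dimension exactly when it contains a nondegenerate continuum. Nonzero powers of an expansive homeomorphism are expansive.

## 2. Stable and unstable continua

Let $h:X\to X$ be expansive with constant $c$. "Invariant" means $h(Y)=Y$. Put
$$d^{\pm}(x,y)=\sup_{n\ge0}d(h^{\pm n}x,h^{\pm n}y).$$
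Compactness gives (E1) below, and (E1) implies (E2) and (E3).

- **(E1)** For each $\varepsilon>0$ there is $m$ such that $d(h^ix,h^iy)\le c$ for all $|i|\le m$ implies $d(x,y)<\varepsilon$.
- **(E2)** There is a sequence $\varepsilon_n\downarrow0$ such that $d^-(x,y)\le c$ implies $d^-(h^{-n}x,h^{-n}y)\le\varepsilon_n$ for all $n\ge0$.
- **(E3)** For each $\varepsilon>0$ there is $\delta>0$ such that $d^-(x,y)\le c$ and $d(x,y)\le\delta$ imply $d^-(x,y)\le\varepsilon$.

A continuum $A$ is *unstable* if $\operatorname{diam}h^{-n}A\to0$ as $n\to\infty$. In that case $d^-$ is continuous on $A\times A$. For $0<a\le c$, call $A$ *$a$-unstable* if its $d^-$-diameter is at most $a$. Such continua are unstable by (E2), and their Hausdorff limits are $a$-unstable. *Stable* and *$a$-stable* are defined by replacing $h$ with $h^{-1}$.

The next lemma goes back to Mañé [Ma] and Kato [K3].

**Lemma 2.1.**

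(a) *There is $\delta>0$ such that every nondegenerate continuum $A$ satisfies $\operatorname{diam}h^nA\ge\delta$ for all large $n$, or $\operatorname{diam}h^{-n}A\ge\delta$ for all large $n$.*

(b) *If a closed invariant set $Y$ contains no nondegenerate stable continuum, then all sufficiently small continua in $Y$ are $c$-unstable. Hence every closed invariant set of positive dimension contains a nondegenerate stable or unstable continuum.*

(c) *For each $a\in(0,c]$ there is $r>0$ with this property. If $A$ is a nondegenerate unstable continuum, then every point of the closed invariant set $\omega(A)=\bigcap_k\overline{\bigcup_{n\ge k}h^nA}$ lies in an $a$-unstable subcontinuum of $\omega(A)$ of diameter at least $r$.*

*Proof.* (a) Take $m$ from (E1) with $\varepsilon=c$. Choose $\delta$ so that $\operatorname{diam}B<\delta$ implies $\operatorname{diam}h^iB\le c$ for $|i|\le m$. If $A$ violates the assertion, there are $n_1<t<n_2$ with $\operatorname{diam}h^tA>c$ and $\operatorname{diam}h^{n_i}A<\delta$. An order arc gives a continuum $B\subset A$ with $\max_{n_1\le n\le n_2}\operatorname{diam}h^nB=c$. The bound $c$ persists for $n_1-m\le n\le n_2+m$, contradicting (E1).

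(b) Otherwise order arcs give continua $B_k\subset Y$ and integers $m_k\ge0$ with $\operatorname{diam}B_k\to0$, $\operatorname{diam}h^{-m_k}B_k=c$, and $\operatorname{diam}h^{-n}B_k\le c$ for $0\le n\le m_k$. Then $m_k\to\infty$. Any Hausdorff limit of $h^{-m_k}B_k$ is a $c$-stable continuum of diameter $c$, a contradiction.

(c) Let $y=\lim y_k$, where $y_k\in h^{n_k}A$ and $n_k\to\infty$. By expansivity, $h^{n_k}A$ has $d^-$-diameter greater than $c$ for large $k$. An order arc gives a continuum $B_k$ with $y_k\in B_k\subset h^{n_k}A$ and $d^-$-diameter exactly $a$. By (E3), $\operatorname{diam}B_k\ge r$ for some $r=r(a)>0$. Take a Hausdorff limit. ∎

## 3. A counting lemma

A set $C$ is *accessible* from an open set $V$ if some path ends in $C$ and otherwise lies in $V$. The following lemma plays the role of [LTYZ, Corollary 4.6]. It is also a finite form of Moore's triod theorem.

**Lemma 3.1.** *Let $C_1,\dots,C_q\subset\Sigma$ be disjoint continua, and let $V_1,V_2,V_3$ be disjoint connected open sets that miss them. If every $C_j$ is accessible from every $V_i$, then $q\le6-2\chi(\Sigma)$.*

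*Proof.* Choose $o_i\in V_i$, and paths $\gamma_{ij}$ from $o_i$ to $C_j$ that lie in $V_i$ except for their last points. Choose disjoint compact connected subsurfaces $N_j$ with $C_j\subset\operatorname{int}N_j$. Take $N_j$ so small that it misses the points $o_i$ and the paths $\gamma_{ij'}$ with $j'\ne j$.

Stop $\gamma_{ij}$ at its first point $p_{ij}$ in $N_j$. For each $i$, the union of the stopped paths lies in $V_i$ and contains a finite tree through $p_{i1},\dots,p_{iq}$. Each $N_j$ contains a tripod with endpoints $p_{1j},p_{2j},p_{3j}$. Contracting the three trees shows that $K_{3,q}$ embeds in $\Sigma$. Euler's inequality for bipartite graphs gives $3q\le2(q+3-\chi(\Sigma))$. ∎

The planar case of the next lemma is Kato's theorem [K1].

**Lemma 3.2.** *A nondegenerate locally connected continuum $P\subsetneq\Sigma$ admits no expansive homeomorphism.*

*Proof.* Take a small closed round disc $B$, centred at a point of $\partial P$, with $P\not\subset B$. Then $Q=(P\cap B)\cup\partial B$ is a continuum. It is locally connected: a small arc in $P$ with ends in $B$ can be rerouted along $\partial B$ between its first and last points on $\partial B$.

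Let $V$ be a component of $\operatorname{int}B\setminus P$. In a planar chart, $V$ is a complementary domain of $Q$. So $V$ is simply connected, and $\partial V$ is locally connected by Torhorst's theorem. By Carathéodory's theorem, a Riemann map extends continuously to $\varphi:\overline{\mathbb D}\to\overline V$. Since $\partial V$ meets $\operatorname{int}B$, there is an arc $I\subset\partial\mathbb D$ with $\varphi(I)\subset P$. The map $\varphi$ is nonconstant on every arc.

Suppose $h:P\to P$ is expansive. Apply Lemma 2.1(a) to the images of infinitely many disjoint subarcs of $I$, and replace $h$ by $h^{-1}$ if necessary. We obtain disjoint closed arcs $I_1,I_2,\dots\subset I$ such that, for each $i$, $\operatorname{diam}h^n\varphi(I_i)\ge\delta$ for all large $n$.

Put $q=7-2\chi(\Sigma)$. Choose $\eta>0$ such that any two points of $P$ at distance less than $\eta$ lie in a subcontinuum of diameter less than $\delta/2q$. The space of subcontinua is totally bounded. Hence, for some $n$, three of the sets $A_i=h^n\varphi(I_i)$ have diameter at least $\delta$ and mutual Hausdorff distances less than $\eta$. Number them $A_1,A_2,A_3$.

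Choose $a_1,\dots,a_q\in A_1$ at mutual distances at least $\delta/q$. Join $a_j$ to $A_2$ and to $A_3$ by subcontinua of $P$ of diameter less than $\delta/2q$, and let $C_j'$ be their union. The continua $C_j=h^{-n}C_j'$ are disjoint, and each meets $\varphi(I_1)$, $\varphi(I_2)$ and $\varphi(I_3)$.

Let $V_i$ be the image under $\varphi$ of the open sector over $I_i$. These three sets are disjoint and miss $P$, and every point of $\varphi(I_i)$ is accessible from $V_i$. This contradicts Lemma 3.1. ∎

## 4. Proof of Theorem C

We first record a fact about boundaries.

**(∂)** *If $Y\subset X$ is closed, invariant and of positive dimension, then so is $\partial Y$.*

Invariance follows from invariance of domain. If $Y$ has no interior, then $\partial Y=Y$. Otherwise $\partial Y$ separates $\Sigma$, so it is not totally disconnected.

**Step 1: a minimal full set.** Call a closed invariant set $Y\subset X$ *full* if every component of $\Sigma\setminus Y$ meets $\Sigma\setminus X$. For any closed invariant $Y\subset X$, let $\widehat Y$ be the union of $Y$ and the components of $\Sigma\setminus Y$ that are contained in $X$. Then $\widehat Y$ is closed, $\partial\widehat Y\subset Y$, and $\widehat Y$ lies in every full set containing $Y$.

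Let $V\subset X$ be a component of $\Sigma\setminus Y$. Then $h(V)$ is connected, and it is open by invariance of domain. It is closed in $\Sigma\setminus Y$, because it equals $h(\overline V)\setminus Y$. So $h(V)$ is again such a component. The same holds for $h^{-1}$. Hence $\widehat Y$ is invariant and full.

Consider the full sets of positive dimension; $X$ is one. Each contains a continuum of diameter at least $c$, and by compactness so does the intersection of any chain of them. An intersection $Y$ of full sets is full, since $\widehat Y$ lies in each of them. By Zorn's lemma there is a minimal full set $Z$ of positive dimension. It satisfies assertion 2, and it has the following property.

**(M)** *Every closed invariant set $Y\subset Z$ of positive dimension contains $\partial Z$.*

Indeed, $\widehat Y=Z$ by minimality, and $\partial\widehat Y\subset Y$.

By (∂) and Lemma 2.1(b), after possibly inverting $h$, the set $\partial Z$ contains a nondegenerate unstable continuum. Its $\omega$-limit set equals $\partial Z$ by (M). So Lemma 2.1(c) gives:

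**(U)** *For each $a\in(0,c]$ there is $r>0$ such that every point of $\partial Z$ lies in an $a$-unstable subcontinuum of $\partial Z$ of diameter at least $r$.*

**Step 2: $Z$ contains no nondegenerate stable continuum.** Suppose it contains one. By (M), its $\omega$-limit set under $h^{-1}$ contains $\partial Z$. Therefore:

**(S)** *For each $a\in(0,c]$ there is $r>0$ such that every point of $\partial Z$ lies in an $a$-stable subcontinuum of $Z$ of diameter at least $r$.*

Let $B$ be a small closed round disc of radius $\rho$, and let $B'$ be the concentric closed disc of radius $\rho/2$. We claim that only finitely many components of $Z\cap B$ meet $B'$.

Suppose that $P_1,P_2,\dots$ are distinct such components. Since $B'$ is connected, $P_k\cap B'$ has a boundary point $x_k$ relative to $B'$. We have $x_k\in\partial Z$, for otherwise a small disc about $x_k$ would lie in $P_k$.

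Put $a=\min(c/2,\rho/4)$, and take one $r$ that works in both (U) and (S). Choose an $a$-unstable continuum $A_k\subset\partial Z$ through $x_k$ of diameter at least $r$. It contains points $y_k^1,y_k^2,y_k^3$ at mutual distances at least $r/2$. Through each $y_k^i$ choose an $a$-stable continuum $S_k^i\subset Z$ of diameter at least $r$. The continuum
$$A_k\cup S_k^1\cup S_k^2\cup S_k^3$$
lies within $2a$ of $x_k$, hence in $B$, hence in $P_k$. So these continua are disjoint for different $k$.

Pass to a subsequence along which $A_k\to A$, $y_k^i\to y^i$ and $S_k^i\to S^i$. Expansivity gives $A\cap S^i=\{y^i\}$. The $S^i$ are pairwise disjoint. Indeed, if $S^i$ met $S^j$ with $i\ne j$, then $d^+(y^i,y^j)\le2a\le c$ and $d^-(y^i,y^j)\le a$, although $y^i\ne y^j$.

We can therefore choose disjoint closed round discs $D_i$, centred at points of $S^i\setminus\{y^i\}$, such that $D_i$ misses $A$ and misses $S^j$ for $j\ne i$. For large $k$, the disc $D_i$ misses $A_k$ and the $S_k^j$ with $j\ne i$, while its interior meets $S_k^i$.

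Let $R_k^i$ be the component of $y_k^i$ in $S_k^i\setminus\operatorname{int}D_i$. It meets $\partial D_i$ by boundary bumping. The infinitely many disjoint continua $A_k\cup R_k^1\cup R_k^2\cup R_k^3$ and the three open discs $\operatorname{int}D_i$ contradict Lemma 3.1. This proves the claim.

By the claim, if $B$ is centred at $x\in Z$, then the component of $x$ in $Z\cap B$ is a neighbourhood of $x$ in $Z$. So $Z$ is locally connected and has finitely many components. One of them is nondegenerate, and it is invariant under a power of $h$. This contradicts Lemma 3.2 and completes Step 2.

By Lemma 2.1(b), there is now $\delta>0$ such that all continua in $Z$ of diameter at most $\delta$ are $c$-unstable. With (E2), this gives assertion 3.

**Step 3: $Z$ has no interior.** Otherwise choose a nondegenerate continuum $A\subset\operatorname{int}Z$ of diameter at most $\delta$. It is unstable.

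Suppose $\operatorname{dist}(h^nA,\partial Z)\le\delta$ for some $n\ge0$. A shortest geodesic from $h^nA$ to $\partial Z$ lies in $Z$, so it is $c$-unstable. Applying $h^{-n}$ gives $\operatorname{dist}(A,\partial Z)\le\varepsilon_n$. This fails for large $n$, so $\omega(A)$ misses $\partial Z$. But $\omega(A)$ has positive dimension by Lemma 2.1(c), contradicting (M). ∎

## 5. Nowhere dense sets

**Proposition 5.1.** *Let $Z\subset\Sigma$ be a nowhere dense compact set of positive dimension with an expansive homeomorphism $h$. Then $b(Z)\ge2$. If $\Sigma=S^2$, then $b(Z)\ge3$.*

The proof occupies this section. We may assume $b(Z)<\infty$.

### 5.1. The covering space

For compact sets $Y\subset Y'\subset\Sigma$, duality with $\mathbb Z/2$ coefficients gives $\check H^2(Y',Y)\cong H_0(\Sigma\setminus Y,\Sigma\setminus Y')$. Hence
$$b(Y)\le b(Y')\quad\text{if every component of }\Sigma\setminus Y\text{ meets }\Sigma\setminus Y'.\tag{1}$$
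In particular, $b(Y)\le b(Z)$ for every closed $Y\subset Z$. So only finitely many components of $Z$ have $b>0$, and $h$ permutes them.

Let $M$ be a component of $Z$. By duality, $\Sigma\setminus M$ has finitely generated mod 2 homology. It is therefore homeomorphic to the interior of a compact, possibly disconnected, surface. Removing larger and larger cores of $\Sigma\setminus M$ gives a neighbourhood basis $N_0\supset N_1\supset\cdots$ of $M$. The $N_k$ are smooth compact connected surfaces with boundary, and the inclusions are homotopy equivalences. The group $\pi_1(N_0)$ is free of rank $b(M)$.

We treat two cases together.

*Case I: every component of $Z$ has $b=0$.* Put $\widetilde Z=Z$, $p=\mathrm{id}$, $\Gamma=1$ and $H=h$.

*Case II: some component has $b>0$.* Replace $Z$ by that component and $h$ by a power preserving it. Let $p:\widetilde N\to N_0$ be the universal cover, with the lifted length metric and deck group $\Gamma$. Put $\widetilde Z=p^{-1}Z$ and $\widetilde N_k=p^{-1}N_k$. Each $\widetilde N_k$ is connected and simply connected. The set $\widetilde Z$ may be disconnected, but any two of its points are joined by arbitrarily fine finite chains in $\widetilde Z$.

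In Case II we lift $h$ as follows. Since $N_0$ is an ANR, $h$ extends to a continuous map $N_k\to N_0$ for large $k$. Lift this map to $\widetilde N_k$ and restrict it to $\widetilde Z$. We get $H:\widetilde Z\to\widetilde Z$ with $pH=hp$, equivariant with respect to an endomorphism of $\Gamma$. By cocompactness, $H$ is uniformly continuous and sends pairs at bounded distance to pairs at bounded distance. Construct $H'$ from $h^{-1}$ in the same way.

The maps $H'H$ and $HH'$ are uniformly continuous lifts of the identity. Following fine chains shows that each is a single deck transformation. Thus $H$ is a homeomorphism, and $H^{-1}$ has the same properties as $H$. In particular, $H^{-1}\gamma=\psi(\gamma)H^{-1}$ for an endomorphism $\psi$ of $\Gamma$. This endomorphism is injective because $H^{-1}$ is.

In both cases, decrease $c$ so that $p$ preserves distances at most $c$ between points of $\widetilde Z$. Define $d^-$ and unstable continua in $\widetilde Z$ using $H$. Then (E2) and (E3) hold for $H$, and both $H^{\pm1}$ and $\Gamma$ preserve the class of unstable continua.

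By Lemma 2.1(b), after possibly inverting $h$, the set $Z$ contains a nondegenerate unstable continuum. A far backward iterate of it is $a$-unstable with $a$ as small as we like. It lifts isometrically, and the lift is unstable by uniform continuity of $H^{-1}$. So there is a nondegenerate unstable continuum $A_0\subset\widetilde Z$ on which $p$ is injective.

### 5.2. Approximation by trees

Write $|u-w|$ for the distance in a simplicial tree with edges of length one.

**Lemma 5.2.** *For each $\eta>0$ there are a tree $T$, a function $v$ from $\widetilde Z$ to the vertices of $T$, and constants $\delta>0$ and $L\ge1$ such that:*

- **(T1)** *$d(x,y)\le\delta$ implies $|v(x)-v(y)|\le1$;*
- **(T2)** *$|v(x)-v(y)|\le1$ implies $d(x,y)\le\eta$;*
- **(T3)** *$|v(x)-v(y)|\le L(d(x,y)+1)$.*

*Proof.* Triangulate $\Sigma$ with mesh less than $\eta/3$, and let $G$ be the 1-skeleton. Inside each triangle choose a point not in $Z$, and let $F$ be the set of these points. Radial projection gives a retraction $r:\Sigma\setminus F\to G$ that keeps every point in its triangle.

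In Case II, take the mesh so small that the triangles meeting $Z$ lie in $\operatorname{int}N_0$ and lift isometrically. Choose $k$ so that $N_k$ misses $F$ and meets only those triangles. Let $\widetilde G$ be the graph formed by the edges of their lifts. Then $r$ induces a map $\widetilde N_k\to\widetilde G$. Since $\widetilde N_k$ is simply connected, this map lifts to $g:\widetilde N_k\to T$, where $T$ is the universal cover of $\widetilde G$. Let $v(x)$ be a vertex nearest to $g(x)$.

The image of $v(x)$ in $\widetilde G$ is a vertex of a lifted triangle containing $x$. This gives (T2). By uniform continuity of $r$ on $N_k$, the map $g$ sends all sufficiently short paths to sets of diameter less than $1$. This gives (T1). It also gives (T3), because $\widetilde N_k\hookrightarrow\widetilde N$ is a quasi-isometry of length spaces by the Švarc–Milnor lemma.

In Case I, every component of $Z$ has a disc neighbourhood missing $F$. So $Z$ is a finite disjoint union of closed sets, each contained in such a disc. On each of these sets, lift $r$ to a separate copy of the universal cover of $G$, and define $v$ as before. Join the copies into one tree by paths of length two. Then (T1) and (T2) hold as before, and (T3) holds because $v$ has finite image. ∎

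The next lemma adapts the main argument of [M1].

**Lemma 5.3.** *There is $\delta_0>0$ such that, if $x,y$ lie in an unstable continuum $A\subset\widetilde Z$ and $d(x,y)\le\delta_0$, then $d^-(x,y)\le c$.*

*Proof.* By (E3), choose $\eta$ such that $d\le\eta$ and $d^-\le c$ imply $d^-\le c/2$. Apply Lemma 5.2 to $\eta$, and let $\delta_0$ be the resulting $\delta$. Call a pair *near* if its images under $v$ are equal or adjacent. Call it *good* if it is near and has $d^-\le c/2$.

Since $A$ is connected and $d^-$ is continuous on $A\times A$, there is a chain $x=x_0,\dots,x_k=y$ whose consecutive pairs are good. Take a shortest one, and suppose $k\ge2$.

The pair $(x,y)$ is near, so $v(x)$ and $v(y)$ span a vertex or an edge $e$. Choose $0<i<k$ with $v(x_i)$ farthest from $e$. If this distance is zero, all the $v(x_j)$ lie in $e$. Otherwise each of $v(x_{i\pm1})$ is either $v(x_i)$ or its unique neighbour closer to $e$. In both cases $(x_{i-1},x_{i+1})$ is near. This pair has $d\le\eta$ and $d^-\le c$, so it is good. We can then delete $x_i$, a contradiction. Hence $k\le1$. ∎

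Now apply Lemma 5.2 with $\eta=\delta_0$, and fix the resulting constant $L$. Let $x,y$ lie in an unstable continuum $A$. By (T1), $v(A)$ contains every vertex of the tree segment from $v(x)$ to $v(y)$. Choose a point of $A$ over each of these vertices. By (T2) and (T3):

**(Ch)** *$x$ and $y$ are joined by a chain in $A$ with at most $L(d(x,y)+1)$ steps, each of length at most $\delta_0$.*

Applying Lemma 5.3 and (E2) to each step gives
$$d(H^{-n}x,H^{-n}y)\le L\varepsilon_n\,(d(x,y)+1)\qquad(n\ge0).\tag{2}$$
Applying (2) to $H^nA$ shows that
$$\operatorname{diam}H^nA\to\infty\quad\text{for every nondegenerate unstable continuum }A.\tag{3}$$
This excludes Case I, where $\widetilde Z$ is compact. From now on we are in Case II. Fix $o\in\widetilde Z$.

**Lemma 5.4.** *Let $\gamma\in\Gamma\setminus\{1\}$ and $R>0$. For all large $k$, no unstable continuum meets both of the balls $B(o,R)$ and $B(\gamma^ko,R)$.*

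*Proof.* The stable length $\tau(g)=\lim_k d(o,g^ko)/k$ does not depend on the base point. It is bounded below by a positive constant on $\Gamma\setminus\{1\}$, because $\Gamma$ is free and its orbit map is a quasi-isometry.

Suppose that, for infinitely many $k$, some unstable continuum contains points $x_k\in B(o,R)$ and $y_k\in B(\gamma^ko,R)$. Fix $n$ and put $o'=H^{-n}o$. The points $H^{-n}x_k$ and $H^{-n}y_k$ lie within a distance independent of $k$ from $o'$ and $\psi^n(\gamma)^ko'$, respectively. Divide (2) by $k$ and let $k\to\infty$. This gives
$$\tau(\psi^n\gamma)\le L\varepsilon_n\,\tau(\gamma).$$
Since $\psi^n\gamma\ne1$, this is impossible for large $n$. ∎

Suppose $\Gamma$ is infinite cyclic. By (3) and cocompactness, suitable translates of the continua $H^nA_0$ contradict Lemma 5.4, with $\gamma$ a generator. Hence $b(Z)\ge2$.

### 5.3. Unstable arcs follow geodesics

**Lemma 5.5.** *For each $\varepsilon>0$ there is $\delta>0$ such that any two points at distance at most $\delta$ in any unstable continuum $A\subset\widetilde Z$ lie in a subcontinuum of $A$ of diameter at most $\varepsilon$.*

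*Proof.* We use a chaining argument in the style of Frink's metrization lemma. For $j\in\mathbb Z$, consider the decreasing family of reflexive, symmetric relations
$$E_j=\{(x,y):d^-(H^jx,H^jy)\le c\}.$$
Write $E^K$ for the $K$-fold composition of a relation $E$. By (E2), $E_{j+m}^K\subset E_j$ whenever $K\varepsilon_m\le c$. For $j\ge0$, pairs in $E_j$ are at distance at most $\varepsilon_j$.

Call a pair $(x,y)$ in $A$ *$j$-close* if $d(H^jx,H^jy)\le\delta_0$. By Lemma 5.3, such a pair lies in $E_j$. Apply (Ch) to $H^{j+1}A$, and recall that $H$ preserves boundedness of distances. We get an integer $K$, independent of $A$ and $j$, such that every $j$-close pair is joined in $A$ by a chain of at most $K$ steps, each $(j+1)$-close.

Start with an $n$-close pair $(x,y)$, where $n\ge0$, and subdivide repeatedly in this way. We obtain finite chains $\{x,y\}=F_n\subset F_{n+1}\subset\cdots\subset A$, where the steps of $F_j$ have length at most $\varepsilon_j$. The closure $C$ of their union is therefore a continuum. Every $z\in F_j$ satisfies
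$$(x,z)\in E_n^K\circ E_{n+1}^K\circ\cdots\circ E_j^K.$$

Choose $m\ge1$ with $2\varepsilon_m\le c$, and then $m'$ with $Km\,\varepsilon_{m'}\le c$. Group the factors into blocks of $m$ consecutive indices. With $s=n-m'$, the composition lies in
$$E_s\circ E_{s+m}\circ\cdots\circ E_{s+lm}$$
for some $l$. This lies in $E_{s-m}$, by induction on $l$ using $E_s^2\subset E_{s-m}$. So $\operatorname{diam}C\le2\varepsilon_{n-m-m'}$ when $n\ge m+m'$.

Given $\varepsilon$, choose $n$ so that this bound is at most $\varepsilon$. Then choose $\delta$ so that pairs at distance at most $\delta$ are $n$-close. ∎

It remains to exclude the case $\Sigma=S^2$, $b(Z)=2$. Then $N_0$ is a pair of pants. Give it a hyperbolic metric with geodesic boundary, so that $\widetilde N$ becomes a convex subset of $\mathbb H^2$. The new metric is bi-Lipschitz to the old one.

**Lemma 5.6.** *There is $R$ such that every unstable arc $\beta\subset\widetilde Z$ is within Hausdorff distance $R$ of the hyperbolic segment joining its endpoints.*

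*Proof.* Take $\delta$ from Lemma 5.5 with $\varepsilon=1$. Applying that lemma to $\beta$ shows that any two points of $\beta$ at distance at most $\delta$ bound a subarc of diameter at most $1$.

Apply Lemma 5.2 with $\eta=\delta$, obtaining $v$ and a constant $L'$. If the endpoints of $\beta$ have the same image under $v$, then $\operatorname{diam}\beta\le1$. Otherwise choose points $x_0,\dots,x_k\in\beta$, beginning and ending at the endpoints, over the consecutive vertices of a tree segment. Then
$$d(x_{i-1},x_i)\le\delta,\qquad |i-j|\le L'(d(x_i,x_j)+1).$$
So $(x_i)$ is a quasigeodesic with constants independent of $\beta$. The subarcs between consecutive points have diameter at most $1$. Their union is connected and contains both endpoints, so it is $\beta$. The assertion follows from the Morse lemma: a quasigeodesic in $\mathbb H^2$ is uniformly Hausdorff close to the geodesic with the same endpoints. ∎

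*End of the proof of Proposition 5.1.* By Lemma 5.5, $A_0$ is locally connected, so it contains an arc $\alpha$. The projection $p$ is injective on each $H^n\alpha$. By (3) and Lemma 5.6, the distance between the endpoints of $H^n\alpha$ tends to infinity.

Choose translates $\beta_n$ of $H^n\alpha$ such that the segments $\sigma_n$ joining their endpoints have midpoints in a fixed compact set. Along a subsequence, $\sigma_n$ converges to a complete geodesic $\ell\subset\widetilde N$.

Suppose $\ell$ crosses a translate $\gamma\ell$ transversally. For large $n$, the segments $\sigma_n$ and $\gamma\sigma_n$ cross once, and the endpoints of each are farther than $R$ from the other. The arc $\beta_n$ is homotopic to $\sigma_n$, with endpoints fixed, inside the convex $R$-neighbourhood of $\sigma_n$. The same holds for their $\gamma$-translates. These homotopies preserve the mod 2 intersection number, so $\beta_n\cap\gamma\beta_n\ne\emptyset$. This contradicts the injectivity of $p$ on $\beta_n$.

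Thus $p(\ell)$ is a simple geodesic, and its closure is a geodesic lamination $\lambda$ in the pair of pants $N_0$. Such a lamination contains a closed leaf. We recall the standard area argument; see [CB] for the structure of complementary regions. If $\lambda$ had no closed leaf, it would miss $\partial N_0$, and every complementary region would have an ideal vertex. By Gauss–Bonnet, a region containing $j\ge1$ components of $\partial N_0$ would have area at least $2\pi(j-1)+\pi\ge\pi j$. The total would be at least $3\pi$, whereas $N_0$ has area $2\pi$.

Hence translates of $\ell$ converge to the axis of some $\gamma\ne1$, and so do suitable translates of the segments $\sigma_n$. By Lemma 5.6 there is $R'$ such that, for every $k$, some translate of some $\beta_n$ meets both $B(o,R')$ and $B(\gamma^ko,R')$. This contradicts Lemma 5.4. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* Regard $X$ as a subset of $S^2$, and take $Z$ from Theorem C. By (1) and Proposition 5.1, $b(X)\ge b(Z)\ge3$. By Alexander duality, $X$ has $b(X)+1\ge4$ complementary domains.

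Suppose this number is finite. Then $Z$ also has finitely many complementary domains $O_1,\dots,O_k$. If $Y\subset Z$ is closed and $V$ is a component of $S^2\setminus Y$, then, since $Z$ is nowhere dense,
$$\overline V=\bigcup_{O_i\subset V}\overline{O_i}.\tag{4}$$

Consider the closed subsets of $Z$ that separate $S^2$. Each induces a nontrivial partition of the finite set $\{O_i\}$. So, for any chain of them, some pair $O_i,O_j$ is separated by every member. By compactness, that pair is also separated by the intersection. Zorn's lemma gives a minimal closed separating set $W\subset Z$. It is connected, since a closed set that separates $S^2$ has a component that does.

If $V$ is a component of $S^2\setminus W$, then $\partial V\subset W$ separates $S^2$, so $\partial V=W$. Thus $W=\overline V\cap\overline{V'}$ for any two distinct complementary domains $V,V'$. By (4), there are only finitely many minimal separating sets. The map $h$ permutes them, because a set $Y$ separates exactly when $b(Y)>0$.

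So $W$ is invariant under a power of $h$. By the first part of the theorem it has at least four complementary domains, and it is the boundary of each. ∎

*Proof of Theorem B.* Theorem C, (1) and Proposition 5.1 give $b(X)\ge2$.

For the second assertion, use (∂) to apply Theorem C to $\partial X$. We obtain $Z\subset\partial X$ and $\delta>0$. A continuum $A\subset Z$ is unstable exactly when $\operatorname{diam}h^{-n}A<\delta$ for some $n\ge0$. This is an open condition on $A$.

If every subcontinuum of $Z$ were unstable, compactness would bound the required $n$. Then $\operatorname{diam}h^{-n}A\to0$ uniformly over all subcontinua $A$ of $Z$. This is impossible, since $h^{-n}$ permutes these continua and one of them is nondegenerate.

The subcontinua of $Z$ that are not unstable therefore form a nonempty closed family. By Zorn's lemma it has a minimal member $M$, which is nondegenerate. Every proper subcontinuum of $M$ is unstable, and the union of two intersecting unstable continua is unstable. So $M$ is not the union of two proper subcontinua; that is, $M$ is indecomposable. ∎
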